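# No Multipole Hair on Rotating and Extremal Black Holes in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary field of electric charges that are slowly lowered toward an $n+1$ dimensional, stationary and axisymmetric vacuum black hole. The horizon may rotate, may have any topology and any number of components, and may be degenerate. We prove that the exterior field converges to a source-free field determined by the charge delivered to each component. For a connected horizon, the limit is Wald's field. The error is at most a constant times $|q|(x+\alpha|v|)$, where $x$ is a radial coordinate vanishing on the horizon, $\alpha$ is the lapse, and $v$ is the velocity of the charge relative to zero angular momentum observers. Neither term can be improved in general. We also find an exact formula for the magnetic dipole moment at every stage of the descent.

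## I. INTRODUCTION

A stationary four-dimensional black hole is specified by its mass, angular momentum, and charge [1]. It must therefore forget where a charge entered it. Cohen and Wald [2] showed how this happens for a Schwarzschild black hole: as a static point charge approaches the horizon, every multipole except the monopole fades away. The fields of stationary sources near a Kerr black hole are also known explicitly [3]. For a charge on the axis, they tend to the Kerr-Newman field; see Ref. [4] for a recent treatment.

In higher dimensions there is no comparable uniqueness theorem. Static vacuum black holes are of Schwarzschild-Tangherlini (ST) type [5], but the rotating ones include the Myers-Perry family [6], black rings [7], and configurations with several horizons [8]. Thus one cannot appeal to uniqueness to predict what a lowered charge leaves behind.

Fox [9] argued that for $n>3$ even an ST black hole retains infinitely many multipoles. He proposed that the final state has a degenerate horizon, changes topology, or fails to be asymptotically flat. Garfinkle [10] showed that the modes used in Ref. [9] are singular on the horizon, and that with regular modes only the Coulomb field survives. Static Green's functions on spherical higher dimensional black holes also appear in Refs. [11, 12].

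These calculations rely on an explicit metric and on separation of variables. They leave open whether hair survives on a general rotating, non-spherical, or degenerate horizon. Two obstacles arise there. The ergoregion makes the Maxwell energy indefinite, and a degenerate horizon lies at the end of an infinite throat in which a field of finite energy might grow.

We prove that no stationary hair survives on any of these black holes, within the symmetry class described in Sec. II, and we find the optimal rate at which it disappears. The estimate controls the whole exterior field, rather than one mode at a time, and it is uniform in the size and shape of the charged body. It applies to arbitrary charge distributions near a static hole, and to axisymmetric ones near a rotating hole. The precise statements are in Sec. V.

Three earlier ideas enter the proof. Killing fields are vacuum Maxwell potentials [13]. A regular horizon is an equipotential [14, 15]. Finally, Prabhu and Wald [16] proved that the canonical energy of axisymmetric Maxwell fields is positive on vacuum black holes, and Eq. (7) below is a form of their identity. We combine these ideas with reciprocity and with estimates at the horizon.

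We use signature $(-+\cdots+)$, set $c=G=1$, and take Heaviside-Lorentz units for charge. Spatial vectors and one-forms are identified. We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the background and on a collar width $\delta$ chosen below, and $A\asymp B$ if also $B\lesssim A$.

## II. STATIONARY BLACK HOLE GEOMETRY

The exterior of the black hole is $\mathbf R\times\Sigma$, where $\Sigma$ is a connected manifold of dimension $n\ge3$. A torus of dimension $N\ge0$ acts effectively on $\Sigma$, with generators $\xi_1,\dots,\xi_N$. The metric is

$$g=-\alpha^2dt^2+h_{ij}(dy^i-\beta^idt)(dy^j-\beta^jdt),\qquad \beta=\omega^I\xi_I. \tag{1}$$

The lapse $\alpha>0$, the Riemannian metric $h$, and the functions $\omega^I$ are smooth, time independent, and torus invariant. We make three hypotheses.

**(H1)** The metric $g$ is Ricci flat.

**(H2)** There is a $t$-$\varphi$ reflection [16, 17]. That is, $h$ has an isometric involution $\iota$, and a dense open set is covered by coordinates $(\varphi^I,z^A)$ in which $\xi_I=\partial/\partial\varphi^I$, $\iota(\varphi,z)=(-\varphi,z)$, and $h=X_{IJ}(z)d\varphi^Id\varphi^J+h_{AB}(z)dz^Adz^B$.

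**(H3)** Outside a compact set, $\Sigma$ consists of one asymptotically flat end and finitely many collars $(0,x_0)\times H_i$, with each $H_i$ closed and connected. In the end, the symmetries act by orthogonal transformations, and $h_{ij}-\delta_{ij}$, $\alpha-1$, and $\beta^i$ are $O(r^{2-n})$, each derivative gaining a factor $1/r$. In a collar, the symmetries act on $H_i$ alone, and $\omega^I=\Omega_i^I+xk^I$ with constants $\Omega_i^I$. Each collar is either *non-degenerate*,

$$x=s^2,\qquad h=ds^2+\gamma_x,\qquad \alpha=\kappa_i\,s\,e^{x\zeta},\qquad \kappa_i>0\ \text{constant}, \tag{2}$$

or *degenerate*,

$$h=\Gamma\,\frac{dx^2}{x^2}+\gamma_x,\qquad \alpha=x\sqrt\Gamma\,e^{x\zeta},\qquad k^I|_{x=0}\ \text{constant}. \tag{3}$$

The functions $k^I$, $\zeta$, $\Gamma>0$ and the metrics $\gamma_x$ on $H_i$ are smooth up to $x=0$.

Equation (2) is the usual form of a metric near a bifurcation surface, and Eq. (3) is the usual form near an extremal horizon [18]. For Myers-Perry black holes, $x\asymp r-r_H$ in both cases. The case $N=0$ describes a static metric with no spatial symmetry assumed.

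Let $dV$ and $dA$ be the volume elements of $h$ and $\gamma_0$. In both types of collar,

$$\alpha\,dV\asymp dx\,dA,\qquad |\partial_x|\asymp\alpha^{-1},\qquad \alpha^2\lesssim x\lesssim\alpha,\qquad |d\omega^I|\lesssim\alpha. \tag{4}$$

We denote by $U_\delta$ the union of the sets $\{0<x<\delta\}$, for a fixed small $\delta$. We also fix a smooth positive function $R$ equal to $r$ in the end and to $1$ in the collars.

### A. Maxwell's Equations

Call a vector field *axial* if it is torus invariant and odd under $\iota$. In the coordinates of (H2), it has the form $f^I(z)\xi_I$. Our sources have an invariant charge density $\rho$ and an axial current $j$, as measured by the zero angular momentum observers $\alpha^{-1}(\partial_t+\beta)$.

We seek a field with a global potential and with the symmetries of its source. Such a field is described by a pair $w=(\Psi,a)$, with $\Psi$ invariant and $a$ axial:

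$$A=-\Psi\,dt+a_i(dy^i-\beta^idt),\qquad E=-\alpha^{-1}d\Psi-\mathcal Ka. \tag{5}$$

Here $E$ is the electric field, and

$$\mathcal K:=\alpha^{-1}\mathcal L_\beta h=\alpha^{-1}(d\omega^I\otimes\xi_I+\xi_I\otimes d\omega^I).$$

By (H3) and Eq. (4), $|\mathcal K|\lesssim1/R$. With $d^\dagger$ the codifferential, Maxwell's equations become

$$\operatorname{div}E=\rho,\qquad d^\dagger(\alpha\,da)+\alpha\mathcal KE=\alpha j. \tag{6}$$

Axial fields are divergence free, so the principal part of this system is a Laplacian on each component. In particular, it is elliptic even in the ergoregion.

Every axial field satisfies

$$d^\dagger(\alpha\,da)=-\operatorname{div}(\alpha\mathcal L_ah)+\alpha\mathcal K^2a. \tag{7}$$

To see this, write $a=f^I\xi_I$. The $\xi_I$ components of $d^\dagger(\alpha\,da)$ and of $-\operatorname{div}(\alpha\mathcal L_ah)$ are, in matrix notation, $-X\operatorname{div}(\alpha X^{-1}\nabla(Xf))$ and $-\operatorname{div}(\alpha X\nabla f)$. The other components vanish by (H2). The difference, $-X\operatorname{div}(\alpha X^{-1}\nabla X)f$, contains no derivative of $f$, so it suffices to check Eq. (7) for $a=\xi_I$. By (H1), the Killing potential $(0,\xi_I)$ solves Eq. (6) without sources [13]. This says precisely that $d^\dagger(\alpha\,d\xi_I)=\alpha\mathcal K^2\xi_I$.

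### B. Energy Space

Let $\mathcal D$ be the set of smooth pairs that vanish near infinity and equal $(\Psi_i,0)$ near each $H_i$, where the $\Psi_i$ are arbitrary constants. The Maxwell action defines the symmetric form

$$B(w,w'):=\int\alpha\,(E\cdot E'-da\cdot da')\,dV. \tag{8}$$

By Eq. (7),

$$B(w,w')=\int\Big(\alpha^{-1}d\Psi\cdot d\Psi'+d\Psi\cdot\mathcal Ka'+d\Psi'\cdot\mathcal Ka-\tfrac12\alpha\,\mathcal L_ah\cdot\mathcal L_{a'}h\Big)dV. \tag{9}$$

This form is indefinite. However, with $w^*:=(\Psi,-a)$ the cross terms cancel, and

$$B(w,w^*)=\int\Big(\alpha^{-1}|d\Psi|^2+\tfrac12\alpha|\mathcal L_ah|^2\Big)dV=:\|w\|^2. \tag{10}$$

Let $\mathcal H$ be the completion of $\mathcal D$ in this norm. We claim that

$$\int\alpha R^{-2}(\Psi^2+|a|^2)\,dV\lesssim\|w\|^2, \tag{11}$$

$$\Psi_i^2+\int_{\text{collar }i}x^{-2}(\Psi-\Psi_i)^2\,dx\,dA\lesssim\|w\|^2. \tag{12}$$

It suffices to prove these on $\mathcal D$. In a collar, $\partial_xa=(\mathcal L_ah)(\partial_x,\cdot)$. Hence Eq. (4) gives $x|\partial_xa|\lesssim|\mathcal L_ah|$ and $x|\partial_x\Psi|\lesssim|d\Psi|$. After cutting off near $x_0$, we apply Hardy's inequality $\int|f|^2dx\le4\int x^2|\partial_xf|^2dx$ to $\Psi$ and $a$.

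In the end, we cut off at a large radius and apply the Euclidean Hardy and Korn inequalities. The errors due to $h_{ij}-\delta_{ij}$ are absorbed. Together, these steps prove Eq. (11) with an additional term $\int_K(\Psi^2+|a|^2)\,dV$ on the right, where $K$ is compact.

Suppose this term could not be dropped. Then there would be a sequence with $\|w\|\to0$ on which the left side of Eq. (11) equals one. By the local Korn inequality and Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$ to a nonzero pair with $d\Psi=0$ and $\mathcal L_ah=0$. Thus $\Psi$ is constant and $a$ is a constant combination of the $\xi_I$. No such nonzero pair has $\int R^{-2}(\Psi^2+|a|^2)\,dV<\infty$ in the end. This proves Eq. (11).

Next, Eq. (4) gives $\int|\partial_x\Psi|^2dx\,dA\lesssim\|w\|^2$. Hardy's inequality then bounds the integral in Eq. (12), and comparison with Eq. (11) bounds $\Psi_i$.

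It follows that $\mathcal H$ consists of $H^1_{\rm loc}$ pairs with well-defined horizon potentials $\Psi_i$. Moreover, $B$ is bounded on $\mathcal H$, and $\int\alpha(|E|^2+|da|^2)\,dV\lesssim\|w\|^2$.

The space $\mathcal H$ contains every smooth pair of finite norm that is $O(r^{2-n})$ at infinity and has $\Psi-\Psi_i=O(x)$ and $a=O(1)$ at the horizon. Indeed, one can cut off $\Psi-\Psi_i$ and $a$ logarithmically over $\epsilon^2<x<\epsilon$, at a cost $O(1/|\log\epsilon|)$ in the squared norm. Thus $\mathcal H$ contains the regular fields. The modes of Ref. [9] that carry hair are not constant on the horizon, and their norm is infinite.

## III. NEAR-HORIZON EQUATIONS OF MOTION

Let $\mathcal S_\delta\subset\mathcal H$ be the closed subspace of pairs that solve Eq. (6) without sources in $U_\delta$. In this section we prove that every $w\in\mathcal S_\delta$ satisfies

$$|\Psi-\Psi_i|\lesssim x\,\|w\|,\qquad |a|\lesssim\|w\|\qquad\text{in }U_{\delta/2}. \tag{13}$$

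### A. Non-degenerate Horizons

Introduce a coordinate $\tau$ of period $2\pi/\kappa_i$, and regard $(s,\kappa_i\tau)$ as polar coordinates on a disk. By Eq. (2), the metric $\hat g=h+\alpha^2d\tau^2$ is smooth on the product $\hat U$ of this disk with $H_i$. The horizon becomes the axis $s=0$.

Since $x\,d\tau$ is smooth on $\hat U$, so are the two-forms $W^I:=d\omega^I\wedge d\tau=d(k^Ix\,d\tau)$. Define

$$\eta:=(\Psi-\Psi_i)\,d\tau,\qquad \mathcal E:=d\eta+(a\cdot\xi_I)W^I=-\alpha E\wedge d\tau.$$

Both $\eta$ and $a$ are coclosed with respect to $\hat g$. The integrand of Eq. (8) becomes $\mathcal E\cdot\mathcal E'-da\cdot da'$ times the volume element of $\hat g$. Away from the axis, the source-free equations therefore read

$$\hat\Delta\eta+d^\dagger\big((a\cdot\xi_I)W^I\big)=0,\qquad \hat\Delta a-(\mathcal E\cdot W^I)\,\xi_I=0, \tag{14}$$

where $\hat\Delta$ is the Hodge Laplacian of $\hat g$. This is an elliptic system with smooth coefficients on all of $\hat U$.

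By Eqs. (10)–(12), the $L^2(\hat U)$ norms of $\eta$, $a$, $d\eta$, and $da$ are $\lesssim\|w\|$. Gaffney's inequality, applied to approximations from $\mathcal D$, gives the same bound in $H^1_{\rm loc}(\hat U)$. The axis has codimension two, and hence zero $H^1$ capacity. Consequently Eq. (14) holds weakly across it. Elliptic regularity now shows that $\eta$ and $a$ are smooth, with every derivative $\lesssim\|w\|$ for $x\le\delta/2$.

The function $\Psi-\Psi_i=\eta(\partial_\tau)$ is smooth and rotation invariant, and it vanishes on the axis. Its Taylor expansion in $s$ is therefore even:

$$\Psi(x,p)=\Psi_i+x\,\Lambda_p(w)+O(x^2\|w\|),\qquad |\Lambda_p(w)|\lesssim\|w\|, \tag{15}$$

for $p\in H_i$. Here $\Lambda_p(w)$ is a fixed multiple of the disk component of $d\eta$ at the point $p$ of the axis. This proves Eq. (13) in a non-degenerate collar.

### B. Degenerate Horizons

Put $u:=(\Psi-\Psi_i)/x$ and $D:=x\partial_x$. By Eqs. (11) and (12), $(u,a)\in L^2(dx\,dA)$. By Eq. (3), the Euler-Lagrange equations of Eq. (9) form an elliptic system for $(u,a)$ in $D$ and the derivatives along $H_i$. Its coefficients are smooth, and its principal symbol is invertible, up to $x=0$.

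We use the following standard theorem on such systems (Ref. [19], Ch. 5; Ref. [20]). Every solution in $L^2(dx\,dA)$ has an asymptotic expansion as $x\to0$ in terms $x^z(\log x)^m$, with smooth coefficients and $\operatorname{Re}z>-1/2$. Moreover, the terms belonging to an exponent $z$ of least real part solve the system with its coefficients frozen at $x=0$.

These leading terms inherit the symmetries of $w$. Writing $k:=k^I\xi_I$ and $\gamma:=\gamma_0$, the frozen integrand of Eq. (9), with respect to $dx\,dA$, is

$$\Gamma^{-1}\big((D+1)u\big)^2+|\nabla u|^2+2\Gamma^{-1}(k\cdot a)(D+1)u-|Da|^2-\tfrac12\Gamma|\mathcal L_a\gamma|^2.$$

The adjoint of $D$ is $-(D+1)$, so the frozen system is

$$\begin{aligned}\Gamma^{-1}D\big[(D+1)u+k\cdot a\big]+\Delta u&=0,\\ D(D+1)a-La+\Gamma^{-1}k\,(D+1)u&=0.\end{aligned} \tag{16}$$

Here $\Delta=\operatorname{div}\nabla$ on $H_i$, and $La:=-\operatorname{div}(\Gamma\mathcal L_a\gamma)$ is symmetric and nonnegative. For the rest of this subsection, integrals are over $H_i$.

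First we exclude growing and oscillating terms. The coefficient of the highest power of $\log x$ gives a solution $x^z(\psi,b)$ of Eq. (16). Set $\lambda:=z(z+1)$ and $\theta:=(z+1)\psi$. Then

$$\lambda\Gamma^{-1}(\theta+k\cdot b)+\Delta\theta=0,\qquad \lambda b-Lb+\Gamma^{-1}\theta k=0.$$

Integrate the first equation against $\bar\theta$, and the conjugate of the second against $b$. Eliminating $\int\Gamma^{-1}\bar\theta\,k\cdot b$ gives

$$\lambda\int\Big(\Gamma^{-1}|\theta|^2+\tfrac12\Gamma|\mathcal L_b\gamma|^2\Big)=\int\big(|\nabla\theta|^2+|\lambda|^2|b|^2\big). \tag{17}$$

If $-1/2<\operatorname{Re}z\le0$ and $z\ne0$, then $\lambda\notin[0,\infty)$. Both integrals must then vanish, so $\psi=0$ and $b=0$.

Next we exclude logarithms at $z=0$. By applying $D$ repeatedly, it suffices to consider a real solution $(\psi_0,b_0)+(\psi_1,b_1)\log x$. Equation (16) gives

$$\begin{aligned}\Delta\psi_1&=0,& Lb_1&=\Gamma^{-1}\psi_1k,\\ \Gamma^{-1}(\psi_1+k\cdot b_1)+\Delta\psi_0&=0,& b_1-Lb_0+\Gamma^{-1}(\psi_0+\psi_1)k&=0.\end{aligned} \tag{18}$$

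By the first equation, $\psi_1$ is constant. The second equation and the integral of the third give

$$0\le\int b_1\cdot Lb_1=-\psi_1^2\int\Gamma^{-1}.$$

Hence $\psi_1=0$ and $Lb_1=0$. Now pair the third equation with $\psi_0$ and the fourth with $b_1$. This gives $\int(|b_1|^2+|\nabla\psi_0|^2)=0$, so $b_1=0$.

We conclude that $u$ and $a$ are bounded in $U_{\delta/2}$ for each $w\in\mathcal S_\delta$. By interior elliptic estimates, their values at any one point are continuous on $\mathcal S_\delta$. The uniform boundedness principle then gives Eq. (13).

## IV. GREEN'S FUNCTION

By Eq. (10), the bounded form $(w,w')\mapsto B(w,w'^*)$ is coercive. The Lax-Milgram theorem therefore assigns to every $\ell\in\mathcal H'$ a unique $G\ell\in\mathcal H$ such that $B(G\ell,\cdot)=\ell$. Using Eq. (10) and the symmetry of $B$,

$$\|G\ell\|\le\|\ell\|,\qquad \ell'(G\ell)=\ell(G\ell'). \tag{19}$$

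The second relation is reciprocity.

To interpret $G$, let $w$ be smooth with sources $(\rho,j)$, and let $w'\in\mathcal D$. Integration by parts gives

$$B(w,w')=\int(\rho\Psi'-\alpha j\cdot a')\,dV+\sum_iQ_i\Psi_i', \tag{20}$$

where $Q_i$ is the flux of $E$ out of $H_i$. Thus $G$ produces the field with prescribed sources and prescribed horizon charges.

In particular, let $e_i(w):=\Psi_i$ and $w_i:=Ge_i$. Then $w_i$ is the unique source-free field in $\mathcal H$ with unit charge on $H_i$ and no charge on the other components.

When the horizon is connected, this field is explicit. The potential $-g(\partial_t,\cdot)-dt$ is source free [13] and corresponds to the pair $(1-\alpha^2,\beta)\in\mathcal H$. Its flux is the Komar integral $16\pi(n-2)M/(n-1)$, where $M$ is the mass. By Eqs. (10) and (20), the flux also equals the squared norm of the pair, so it is positive. Therefore

$$w_1=\frac{n-1}{16\pi(n-2)M}\,(1-\alpha^2,\ \beta). \tag{21}$$

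This is Wald's field. It is the Coulomb field on an ST black hole, and the linearized Kerr-Newman field on a Kerr black hole.

We now allow singular sources. Let the charge be an invariant finite signed measure $\mu$ with compact support in $\Sigma$. Let it move with a bounded measurable axial velocity $v$, so that $\rho\,dV=d\mu$ and $j=\rho v$. Put

$$S(w'):=\int(\Psi'-\alpha\,v\cdot a')\,d\mu. \tag{22}$$

We define its field $w_S$, with uncharged horizons, as the distribution satisfying

$$\ell(w_S)=S(G\ell) \tag{23}$$

for all smooth, compactly supported sources $\ell$. The right side makes sense because $G\ell$ is smooth.

For a smooth source, reciprocity gives $w_S=GS$. In general, $w_S$ solves Eq. (6) and is the limit of the fields of smooth sources that converge weakly to $S$ within a fixed compact set. When $\mu$ is concentrated on one orbit of the torus, $w_S$ is the Green's function. The orbit is a single point if $N=0$, or if the charge lies at a fixed point of the rotations.

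## V. MULTIPOLE HAIR AND DISCUSSION

We measure the field outside the collars by

$$|w|_\delta^2:=\int_{\Sigma\setminus U_\delta}\Big(|E|^2+|da|^2+R^{-2}(\Psi^2+|a|^2)\Big)dV.$$

By Sec. II B, $|w|_\delta\lesssim\|w\|$. For source-free fields, elliptic estimates show that this norm controls all derivatives on compact sets outside $\overline{U_\delta}$. It therefore controls every multipole moment read off on a large sphere.

**Theorem.** *Assume (H1)–(H3).*

*(a) Let a source be supported in $U_{\delta/2}$, with total charge $q_i$ in the $i$th collar. Then*

$$\Big|\,w_S-\sum_iq_iw_i\,\Big|_\delta\lesssim\int(x+\alpha|v|)\,d|\mu|. \tag{24}$$

*In particular, if sources of bounded total variation and speed are lowered to the horizon with the $q_i$ fixed, their fields converge to $\sum_iq_iw_i$. For a connected horizon, the limit is the total charge times Eq. (21).*

*(b) Let $H_i$ be non-degenerate and let $p\in H_i$. Place a charge $q$ on the orbit of $(x,p)$, with $v=0$. Then, in the norm $|\cdot|_\delta$,*

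$$w_S=q\big(w_i+x\,w^{(p)}+O(x^2)\big). \tag{25}$$

*The field strength of $w^{(p)}$ does not vanish identically outside any sphere. Thus the order $x$ is exact at every entry point.*

*(c) Let the horizon be connected. Let $\xi$ be a constant combination of the $\xi_I$, and let $J$ be the corresponding angular momentum. For a source at any position, the magnetic dipole moment associated with $\xi$ is*

$$m=\frac12\int\alpha\,v\cdot\xi\,d\mu+\frac{(n-1)J}{2(n-2)M}\int\big(1-\alpha^2-\alpha\,v\cdot\beta\big)\,d\mu. \tag{26}$$

*Proof of (a).* Consider the functionals

$$\ell(w)=\int\Big(E\cdot P_1+da\cdot P_2+R^{-1}(\Psi P_3+a\cdot P_4)\Big)dV,$$

where $(P_1,\dots,P_4)$ is smooth, has compact support outside $\overline{U_\delta}$, and has unit $L^2$ norm. The supremum of $\ell(w)$ over these functionals is $|w|_\delta$.

Each such $\ell$ has $\|\ell\|\lesssim1$ and no source in $U_\delta$. Hence $G\ell=:(\Psi',a')$ lies in $\mathcal S_\delta$ and has norm $\lesssim1$. By Eqs. (19) and (23),

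$$\ell\Big(w_S-\sum_iq_iw_i\Big)=\sum_i\int_{\text{collar }i}\big(\Psi'-\Psi_i'-\alpha\,v\cdot a'\big)\,d\mu. \tag{27}$$

By Eq. (13), the integrand is $\lesssim x+\alpha|v|$ in absolute value. Taking the supremum over $\ell$ proves Eq. (24). ∎

*Proof of (b).* Define $w^{(p)}$ by $\ell(w^{(p)}):=\Lambda_p(G\ell)$. Substituting Eq. (15) into Eq. (27) gives Eq. (25). The pair $w^{(p)}$ is source free on $\Sigma$, since $\Lambda_p$ vanishes on pairs of compact support.

Suppose its field strength vanishes outside a large sphere. That region is simply connected, so $a$ is exact there. Its periods along the orbits of the $\xi_I$ then vanish, and hence $a=0$. Now $E=0$ makes $\Psi$ constant, and $|w^{(p)}|_\delta<\infty$ forces $\Psi=0$.

Aronszajn's theorem [21] states that a system satisfying $|\Delta w|\le C(|w|+|\nabla w|)$ locally on a connected manifold vanishes identically if it vanishes on an open set. Thus $w^{(p)}=0$ on $\Sigma$. Equivalently, $\Lambda_p(G\ell)=0$ for every smooth, compactly supported $\ell$. We show that this is impossible.

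The torus embeds in $\mathrm{SO}(n)$, so $N\le n/2<n-1$, and $H_i$ is not a single orbit. We can therefore choose a smooth invariant function $f$ on $H_i$ with $f(p)=1$ and $\int f\,dA=0$. Let $w^\circ:=(xf\chi(x),0)$, where $\chi$ is a cutoff in the collar that equals one near $x=0$.

Then $\Lambda_p(w^\circ)=1$. The horizon charge of $w^\circ$ is $-2\kappa_i^{-1}\int f\,dA=0$. By Eqs. (2) and (6), its sources satisfy $\rho=O(\alpha)$ and $j=O(1)$.

Let $\ell_\epsilon$ be obtained by smoothly cutting off these sources in $x<\epsilon$. The sources of $w^\circ-G\ell_\epsilon$ tend to zero in $\mathcal H'$, by Eq. (11). They also enter Eq. (14) as bounded terms with shrinking support, so they tend to zero in $L^P(\hat U)$ for every finite $P$.

Take $P>n+1$. The $W^{2,P}$ estimate and the Sobolev embedding show that the form $\eta$ of $w^\circ-G\ell_\epsilon$ tends to zero in $C^1$ near the axis. Hence $\Lambda_p(G\ell_\epsilon)\to1$, a contradiction. ∎

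*Proof of (c).* Take a large sphere that encloses the source, with outward normal $\nu$. The angular momentum and magnetic moment are the surface integrals

$$J=-\frac1{16\pi}\oint\mathcal K(\xi,\nu),\qquad m=\frac12\oint\Big(\alpha\,d\xi(\nu,a)-\alpha\,da(\nu,\xi)-\Psi\,\mathcal K(\xi,\nu)\Big).$$

The normalization of $m$ gives $\frac12\int j\cdot\xi\,dV$ in flat space.

It suffices to treat smooth sources, since both sides of Eq. (26) pass to the limit. Let $\chi$ be an invariant cutoff that equals one on and inside the sphere and vanishes near infinity. Then $(0,\chi\xi)\in\mathcal H$, and

$$B\big(w_S,(0,\chi\xi)\big)=-\int\alpha\,v\cdot\xi\,d\mu.$$

We evaluate the left side by integrating by parts. Inside the sphere, we use that $(0,\xi)$ is source free and has horizon charge $16\pi J$. Outside it, we use that $w_S$ is source free. The boundary terms add up to $16\pi J\,e_1(w_S)-2m$.

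By reciprocity, $e_1(w_S)=S(w_1)$. Substituting Eq. (21) gives Eq. (26). ∎

Part (c) shows that the velocity term in Eq. (24) is also necessary. If $N\ge2$, there is a nonzero $\xi$ with $J=0$. The limiting field then has $m=0$, whereas the source has $m=\frac12\int\alpha\,v\cdot\xi\,d\mu$. On a degenerate horizon $\alpha\asymp x$, so the bound in Eq. (24) is $O(x)$ at every subluminal speed. The same example shows that this rate is attained, for instance on an extremal five-dimensional Myers-Perry black hole with two spins.

For $v=0$, Eq. (26) says that the magnetic moment of a lowered charge is exactly $1-\alpha^2$ times its final value. On the axis of a Kerr black hole, this agrees with the explicit result of Ref. [4]. The final value is the known moment of a weakly charged hole [22, 23], up to the convention for normalizing it.

The theorem removes the motivation for the alternatives proposed in Ref. [9], and it shows that neither a degenerate horizon nor a non-spherical one would preserve the hair. The only surviving memory of the descent is which horizon component received the charge. When $N=0$, Eq. (7) is empty, and (H1) was used only to obtain Eq. (21). Consequently, Eqs. (24) and (25) hold for test fields on every static metric satisfying (H3), whatever matter supports it.

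Two limitations remain. First, we have treated test fields, as in Refs. [2, 9, 10], and have neglected the gravitational field of the charge and its supports. Second, a point charge that circles a rotating hole away from the axis is not an axisymmetric source. The average of its current over the torus is one, so the theorem determines the axisymmetric part of its field. We have not estimated the remaining part, which includes its radiation.
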